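# Geometric Serre weights for Shimura curves of bad reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a quaternion algebra over a totally real field $F$, split at one infinite place and ramified at a place $\mathfrak p$ above an odd prime $p$. Under the Taylor–Wiles hypothesis, we determine which line bundles on the special fibres at $\mathfrak p$ of the Shimura curves for $B$ give rise to a given two-dimensional mod $p$ Galois representation. The main case is partial weight one. There we show that modularity is equivalent to the existence of a potentially crystalline lift with irregular Hodge–Tate weights and prescribed cuspidal type. Both $F_{\mathfrak p}$ and the local Galois representation are arbitrary.

## 1. Introduction

Fix an odd prime $p$, a totally real field $F$ and a place $\mathfrak p\mid p$. We prove a geometric form of the weight part of Serre's conjecture for Shimura curves whose quaternion algebra is ramified at $\mathfrak p$. "Geometric" means that a modular form is a section of a line bundle in characteristic $p$, so that weight one is allowed.

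The weight problem has two versions. In the algebraic version a weight is a representation of a finite group. The conjecture of [BDJ] is of this kind, and is a theorem under the Taylor–Wiles hypothesis [GK, GLS]. The geometric version goes back to Edixhoven [Ed] over $\mathbf Q$, and Diamond and Sasaki [DS1, DS2] formulated it for Hilbert modular forms. Its hardest case is partial weight one, where forms need not lift to characteristic zero. There are results for quadratic fields [DS1, Ya]. For unramified $p\ge 7$, Kansal, Levin and Savitt [KLS] deduce the expected local lift from modularity, assuming a corresponding statement in regular weight.

For quaternion algebras ramified above $p$, the algebraic version was settled in [Kh, GS, GG]. Sections of line bundles were studied by Teitelbaum [Te]. When $F_{\mathfrak p}=\mathbf Q_p$, Junger [Ju] showed that the weight one bundles on Drinfeld's half plane give the irreducible supersingular representations. Supersingular representations have not been classified over larger fields, and there we know of no earlier Galois-theoretic criterion in weight one.

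To describe the result, put $K=F_{\mathfrak p}$ and let $q$ be the order of its residue field. The special fibre of the Shimura curve is a union of two families of projective lines, so a weight $\mathcal L$ has a bidegree $(r,r')$. Partial weight one is the case $r,r'\ge0$, $r+r'=q-1$. Such a weight determines a tame inertial character $\theta\neq\theta^q$, with Teichmüller lift $\tilde\theta$. Theorem 6.2 says the following.

> *A representation $\bar\rho$ coming from $B$ is modular of weight $\mathcal L$ if and only if $\bar\rho|_{G_K}$ has a potentially crystalline lift of type $\tilde\theta\oplus\tilde\theta^q$, with Hodge–Tate weights $\{0,0\}$ at one distinguished embedding and $\{0,1\}$ at the others.*

All other bidegrees are easier, and are treated in Proposition 6.3. We assume the Taylor–Wiles hypothesis, and that $B$ splits at the other places above $p$. We do not assume that $K$ is unramified, that $\bar\rho|_{G_K}$ is semisimple, or that $\theta$ is generic.

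The proof compares weight one with weight two. A weight one form is a congruence between two halves of the Serre weights of a principal series type. After patching, we must decide when the reduction of a Cohen–Macaulay module over a potentially Barsotti–Tate deformation ring splits into two corresponding summands. The main new ingredient is Proposition 5.6: in codimension two, the special fibre of the normalised ring has at most two branches, and their labels are nested. An intertwining operator then prevents the module from splitting.

We rely on the geometry of Breuil–Kisin modules developed in [CEGS1–3], and on lifts of prescribed type constructed by the Khare–Wintenberger method [Ge]. Comparing lattices through Cohen–Macaulay or reflexive patched modules is an idea of [EGS] and [Ma]. For unramified $K$, irregular weights were related to degenerate shapes of Breuil–Kisin modules in [BBH+]. Our local lifts are obtained by factorising the Eisenstein polynomial, as in [GS, §6].

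Section 2 defines weights and modularity. Section 3 expresses weight one forms through patched modules. Section 4 translates the existence of irregular lifts into a condition on Breuil–Kisin modules, and Section 5 translates that condition into a property of the deformation ring. The main theorem is proved in Section 6.

## 2. Notation and hypotheses

Let $\pi$ be a uniformiser of $K$, let $k$ be its residue field, of order $q=p^f$, and let $e$ be its ramification index. Let $E/\mathbf Q_p$ be a finite extension with integers $\mathcal O$, uniformiser $\varpi$ and residue field $\mathbf F$. We enlarge $E$ whenever convenient. Fix an embedding $\iota:K\to E$, and use it to regard $k$ as a subfield of $\mathbf F$.

Let $\eta$ be a fundamental character of inertia of order $q^2-1$ such that $\omega=\eta^{q+1}$ corresponds to $\iota$. Tildes denote Teichmüller lifts. Uniformisers correspond to geometric Frobenius elements, and the cyclotomic character $\epsilon$ has Hodge–Tate weight $1$. *Potentially Barsotti–Tate* means potentially crystalline with weights $\{0,1\}$ at every embedding. For an inertial type $\tau$, we write $\sigma(\tau)$ for Henniart's type, which detects $\tau$ with zero monodromy.

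Put $G=\mathrm{GL}_2(K)$ and $H=\mathrm{GL}_2(\mathcal O_K)$. Let $I\subset H$ be the upper triangular Iwahori subgroup, let $\Pi=\left(\begin{smallmatrix}0&1\\ \pi&0\end{smallmatrix}\right)$, and put $H'=\Pi H\Pi^{-1}$. Let $G^+\subset G$ consist of the elements whose determinant has even valuation.

Let $B$ be a quaternion algebra over $F$ which is split at exactly one infinite place, ramified at $\mathfrak p$, and split at the other places above $p$. Let $D$ be the totally definite algebra obtained by changing the invariants at $\mathfrak p$ and at that infinite place.

Let $\bar\rho:G_F\to\mathrm{GL}_2(\mathbf F)$ be continuous and totally odd, and let $\psi$ be the Teichmüller lift of $\bar\epsilon^{-1}\det\bar\rho$. Write $\mathcal A$ for the space of locally constant functions $D^\times\backslash(D\otimes\mathbf A_f)^\times\to\mathbf F$ with central character $\bar\psi$.

A *level* is a compact open subgroup $U=\prod_{w\ne\mathfrak p}U_w$. We take it small enough that the groups $(UH\mathbf A_{F,f}^\times\cap g^{-1}D^\times g)/F^\times$ are all trivial. Let $\mathfrak m$ be the maximal ideal of the unramified Hecke algebra on which $T_w=\mathbf Nw\cdot\operatorname{tr}\bar\rho(\mathrm{Frob}_w)$.

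We assume throughout that:

- $\bar\rho|_{G_{F(\zeta_p)}}$ is absolutely irreducible;
- if $p=5$, the projective image of $\bar\rho$ is neither $\mathrm{PGL}_2(\mathbf F_5)$ nor $\mathrm{PSL}_2(\mathbf F_5)$;
- $\mathcal A^U_{\mathfrak m}\neq0$ for some $U$.

By Jacquet–Langlands, the last condition holds if $\bar\rho$ comes from a cohomological automorphic form on $B^\times$.

Let $\overline\Omega$ be the special fibre, over $\mathbf F$, of the semistable model of Drinfeld's half plane. It is a tree of projective lines. Let $C$ and $C'$ be the components fixed by $H$ and $H'$. The Čerednik–Drinfeld theorem [BC, BZ] says that, after extension of scalars,
$$Y_U=D^\times\backslash\big((G\times^{G^+}\overline\Omega)\times(D\otimes\mathbf A_f)^{\mathfrak p,\times}/U\mathbf A_{F,f}^{\mathfrak p,\times}\big)$$
is the special fibre of the Shimura curve for $B^\times/F^\times$ of level $U\mathcal O_{B,\mathfrak p}^\times$.

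**Definition 2.1.** A *weight* is a smoothly $G^+$-equivariant line bundle $\mathcal L$ on $\overline\Omega$ on which the centre acts by $\bar\psi^{-1}$. It descends to $Y_U$ for small $U$, using $\bar\psi$ on the centre away from $\mathfrak p$. We say that $\bar\rho$ is *modular of weight $\mathcal L$* if $H^0(Y_U,\mathcal L)_{\mathfrak m}\ne0$ for some $U$.

Let $r$ and $r'$ be the degrees of $\mathcal L$ on $C$ and $C'$. Let $\chi$ be the character of $I$ on the dual of the fibre of $\mathcal L$ at $C\cap C'$. Then
$$\chi(\operatorname{diag}(s,t))=\bar s^{\,r}\xi(st)=\bar t^{\,r'}\xi'(st)$$
for characters $\xi,\xi'$ of $k^\times$. In particular $q-1$ divides $r+r'$. Conversely, by gluing, any such data compatible with $\bar\psi$ come from a weight.

The quotient $(r+r')/(q-1)$ is the weight in the usual sense. Indeed, the dualising sheaf has bidegree $(q-1,q-1)$, and the two summands of Drinfeld's Hodge bundle have bidegrees $(-1,q)$ and $(q,-1)$. Twisting by characters of $\mathcal O_{B,\mathfrak p}^\times$, through the first Drinfeld covering, adds multiples of $(1,-1)$; compare [Ju]. This interpretation is not needed in the proofs.

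Put $V=H^0(C,\mathcal L)^\vee$ and $V'=H^0(C',\mathcal L)^\vee$. A section on $Y_U$ is a collection of sections on its components which agree at the nodes. Hence, Hecke-equivariantly,
$$H^0(Y_U,\mathcal L)=\mathcal S(\mathcal L)^U,\qquad \mathcal S(\mathcal L)=\ker\big(\operatorname{Hom}_H(V,\mathcal A)\oplus\operatorname{Hom}_{H'}(V',\mathcal A)\to\operatorname{Hom}_I(\chi,\mathcal A)\big).\tag{2.2}$$

**Definition 2.3.** We say that $\mathcal L$ has *weight one* if $r,r'\geq0$ and $r+r'=q-1$. Its *type* is then $\theta=\eta^{r+1}\xi$, where $\xi$ is regarded as an inertial character. A *weight one lift of type $\theta$* is a potentially crystalline lift of $\bar\rho|_{G_K}$ of inertial type $\tilde\theta\oplus\tilde\theta^q$, with Hodge–Tate weights $\{0,0\}$ at $\iota$ and $\{0,1\}$ at all other embeddings.

Conjugation by $\Pi$ interchanges $r$ and $r'$, replaces $\theta$ by $\theta^q$, and does not change (2.2). We may also twist by a global character extending $\xi$. So, until Proposition 6.3, we assume that $\mathcal L$ has weight one, that $\xi=1$, and that $0\le r\le q-2$. Write
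$$r=\sum_{j=0}^{f-1}r_jp^j\quad(0\le r_j\le p-1),\qquad \tau=\tilde\omega^r\oplus1.$$
Indices $j$ are read modulo $f$.

## 3. Weight one forms are governed by a principal series type

We use modular lifts in the following form. It is proved in [Ge, §3.1] under a hypothesis on ordinary lifts, which is supplied by [BLGG]; see also [BD, §3.2].

**Theorem 3.1.** *Let $S$ be a finite set of finite places containing those above $p$ and those where $\bar\rho$ ramifies. For each $w\in S$ choose an irreducible component of the generic fibre of the lifting ring of $\bar\rho|_{G_{F_w}}$ with determinant $\psi\epsilon$. If $w\mid p$, use the potentially Barsotti–Tate lifting ring of some inertial type. Then $\bar\rho$ has a lift on all these components which is unramified outside $S$, has determinant $\psi\epsilon$, and comes from a Hilbert eigenform of parallel weight two.*

By a *pair* $(U,W)$ we mean a level with $U_w=\mathrm{GL}_2(\mathcal O_{F_w})$ for $w\mid p$, $w\neq\mathfrak p$, together with a tensor product $W$ of lattices in types $\sigma(\tau_w)$ at these places. We require $U\cap\mathbf A_{F,f}^\times$ to act on $W$ through $\psi$.

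Every Serre weight at $w$ is a quotient of a lattice in a principal series type, which is wild if the weight is Steinberg. Therefore $\bar\rho$ is modular of weight $\mathcal L$ if and only if $\operatorname{Hom}_U(W,\mathcal S(\mathcal L))_{\mathfrak m}\ne0$ for some pair.

For the rest of this section suppose that $r>0$. For $J\subset\mathbf Z/f\mathbf Z$, with indicator function $1_J$, put
$$s_j=\begin{cases}r_j-1_J(j)&j+1\notin J,\\ p-1-r_j-1_{J^c}(j)&j+1\in J,\end{cases}\qquad \lambda_J=\sum_{j\,:\,j+1\in J}\big(r_j+1_{J^c}(j)\big)p^j .$$
Let $\mathcal P$ be the set of $J$ for which every $s_j$ is nonnegative. For $J\in\mathcal P$ put
$$\sigma_J=\bigotimes_j(\operatorname{Sym}^{s_j}\mathbf F^2)^{(p^j)}\otimes{\det}^{\lambda_J}.$$
Let $\chi^s$ be the conjugate of $\chi$ by $\Pi$. Put $L=\operatorname{Ind}_I^H\tilde\chi$ and $L^s=\operatorname{Ind}_I^H\tilde\chi^s$; both are lattices in $\sigma(\tau)$. Let $L'\subset L$ be the image of the standard intertwining operator $L^s\to L$. From now on we regard $V'$ as a representation of $H$ through $\Pi$.

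**Lemma 3.2.**

1. *The constituents of $L/\varpi$ are the $\sigma_J$ with $J\in\mathcal P$, each occurring once.*
2. *Those of $V$ are the $\sigma_J$ with $0\notin J$. Those of $V'$ are the $\sigma_J$ with $0\in J$.*
3. *The quotients of $L'+p^{f-|J|}L$ by $L'$ and by $p^{f-|J|}L$ do not have $\sigma_J$ as a constituent.*

*Proof.* For (1) and (3) see [Br2, §2] and [EGS, §§3, 5]. Part (3) is a form of Stickelberger's theorem, since the intertwining operator acts on torus eigenvectors through Jacobi sums.

The semisimplification of $V$ is that of $\operatorname{Sym}^r\mathbf F^2$. In this representation the monomial $X^{r-i}Y^i$ contributes to $\sigma_J$, where $J$ is the set of positions receiving a carry when $i$ and $r-i$ are added in base $p$ [BS]. The sets which occur are the $J\in\mathcal P$ not containing $0$. The semisimplification of $V'$ is that of $\operatorname{Sym}^{q-1-r}\mathbf F^2\otimes\det^r$, and the same calculation applies with $J$ replaced by $J^c$. ∎

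Let $R^\square$ be the lifting ring of $\bar\rho|_{G_K}$. For a tame type $\tau'$, let $R^{\tau'}$ be its potentially Barsotti–Tate quotient of that type. This ring is equidimensional with regular generic fibre [Ki2].

By [CEGS3], the ring $R^{\tau'}/\varpi$ is generically reduced. Its cycle is $\sum Z_\sigma$, summed over the constituents $\sigma$ of the reduction of $\sigma(\tau')$. Here $Z_\sigma$ is the pullback of the component $\overline{\mathcal Z}(\sigma)$ of the moduli stack of Galois representations, and it does not depend on $\tau'$.

We say that a minimal prime of $R^\tau/\varpi$ has *label* $J$ if it lies in $Z_{\sigma_J}$. We use the same terms after adjoining formal variables.

Fix a pair $(U,W)$. Taylor–Wiles–Kisin patching [EGS, §6.2] gives an exact covariant functor $M$ on representations of $\mathrm{GL}_2(k)$ on finite $\mathcal O$-modules with central character $\psi$. Its values are finite modules over a complete local ring with an augmentation ideal $\mathfrak a$. For representations $V_1$ killed by $\varpi$, we have functorially
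$$M(V_1)/\mathfrak a\cong\operatorname{Hom}_{H\times U}(V_1\otimes W,\mathcal A)_{\mathfrak m}^\vee.\tag{3.3}$$
The element $\Pi$ acts at every Taylor–Wiles level and commutes with the operators away from $\mathfrak p$. We patch it as well, as in [CEG+]. This gives a linear isomorphism $\Pi:M(L^s)\to M(L)$ compatible with (3.3).

Evaluation at the nodes gives surjections $L\to V$ and $L^s\to V'$. Let $L_+$ and $L_-$ be their kernels, and put
$$M_0=M(L),\qquad M_+=M(L_+),\qquad M_-=\Pi M(L_-),\qquad N=M_0/(M_++M_-).$$
By (2.2), the space $\mathcal S(\mathcal L)$ is the intersection of two subspaces of $\operatorname{Hom}_I(\chi,\mathcal A)$. Dualising, and using (3.3) and Nakayama's lemma, we obtain
$$\operatorname{Hom}_U(W,\mathcal S(\mathcal L))_{\mathfrak m}\neq0\iff N\ne0.\tag{3.4}$$

**Proposition 3.5.** *After adjoining one formal variable, we may regard $M$ as a functor to finite modules over a power series ring $R^\square[[\underline t]]$, with the following properties.*

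1. *There is an integer $n\ge0$ such that, for every tame $\tau'$ with the given central character and every lattice $L_1\subset\sigma(\tau')$, the module $M(L_1)$ is maximal Cohen–Macaulay over $R^{\tau'}[[\underline t]]$, of generic rank $n$ on every component.*
2. *For a suitable pair $(U,W)$ we have $n>0$.*
3. *At a minimal prime $\mathfrak q$ of $R^\tau[[\underline t]]/\varpi$ with label $J$, we have $M(\sigma_{J'})_{\mathfrak q}=0$ for all $J'\ne J$.*

*Proof.* By construction, $M(L_1)$ is maximal Cohen–Macaulay over $R^{\tau',\psi}\widehat\otimes R^{\mathfrak p}$. The first factor is the fixed determinant quotient of $R^{\tau'}$. The second is a power series ring over the completed tensor product of the reduced flat lifting rings at the other bad places. We may assume that all components of these rings are geometrically irreducible.

Choose a component of the first factor and a component $\mathcal C$ of the second. Theorem 3.1 gives a point on their product which comes from a Hilbert eigenform. This is a regular point, because the local components of the eigenform are generic [BLGGT, §1.3]. So $M(L_1)$ is free at this point, and its rank is the multiplicity of the eigenform in the corresponding space of classical forms on $D^\times$.

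By multiplicity one, this rank is the product over $w\nmid p$ of the dimensions of the $U_w$-invariants of the local Jacquet–Langlands transfers. (A factor is zero if there is no transfer.) These dimensions depend only on the restrictions to inertia of the local Galois representations. At generic points those restrictions depend only on $\mathcal C$ [BLGGT, §1.3]. Call the rank $n(\mathcal C)$.

Choose a finite injection of a power series ring over $\mathcal O$ into $R^{\mathfrak p}$, and restrict scalars along it. Adjoin one more variable for unramified twists, using $R^{\tau'}\cong R^{\tau',\psi}[[z]]$. Then (1) holds with $n=\sum_{\mathcal C}n(\mathcal C)\deg\mathcal C$.

Since $\mathcal A^U_{\mathfrak m}\neq0$ for some $U$, there is a weight two form on $D^\times$ lifting $\bar\rho$, with central character $\psi$ and with principal series types above $p$. Choose $(U,W)$ to detect this form. Its component $\mathcal C$ has $n(\mathcal C)>0$, which proves (2).

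By (1), the cycle of $M(L_1/\varpi)$ is $n\sum Z_\sigma$. Every non-Steinberg Serre weight is a linear combination of reductions of tame types. Hence the cycle of $M(\sigma_{J'})$ is $nZ_{\sigma_{J'}}$, which proves (3). ∎

## 4. Local lifts

For a complete local $\mathcal O$-algebra $\Lambda$, let $\mathcal I(\Lambda)$ be the ring of matrices
$$A=\begin{pmatrix}a&b\\ vc&d\end{pmatrix},\qquad a,b,c,d\in\Lambda[[v]].$$
Put $x(A)=a(0)$ and $y(A)=d(0)$. Both functions are multiplicative. Put $\Pi_v=\left(\begin{smallmatrix}0&1\\ v&0\end{smallmatrix}\right)$. Let $P_j(v)=\prod_\kappa(v-\kappa(\pi))$, where $\kappa$ runs over the $e$ embeddings $K\to E$ that induce the $p^j$-th power map on $k$.

A tuple $A=(A_j)_{j\in\mathbf Z/f\mathbf Z}$ with residually nonzero determinants defines an étale $\varphi$-module $\bigoplus_j\mathcal D_j$. Here $\varphi(v)=v^p$, and $\varphi:\mathcal D_{j+1}\to\mathcal D_j$ has matrix
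$$A_j\operatorname{diag}(v^{r_j},1).$$
Let $\rho(A)$ be the representation of $G_{K_\infty}$ attached to it by Fontaine's contravariant functor, where $K_\infty=K(\pi^{1/p^\infty})$. Under this functor, a rank one module over $\mathbf F$ whose Frobenius maps have valuations $n_j$ gives the inertial character $\omega^{\sum n_jp^j}$.

Let $K'$ be obtained from the unramified quadratic extension of $K$ by adjoining $\pi^{1/(q^2-1)}$.

**Lemma 4.1.**

1. *Suppose $r>0$. The restrictions to $G_{K_\infty}$ of lattices in potentially Barsotti–Tate representations of type $\tau$ are the $\rho(A)$ with $A_j\in\mathcal I(\mathcal O)$ and $\det A_j\in P_j\,\mathcal O[[v]]^\times$.*
2. *For any $r$, the restrictions of lattices with the type and weights of Definition 2.3 are the $\rho(A)$ with $A_j$ as in (1) for $j\ne0$, and with*
$$A_0=\Pi_vA_0',\qquad A_0'\in\mathcal I(\mathcal O),\qquad \det A_0'\in\frac{P_0}{v-\iota(\pi)}\,\mathcal O[[v]]^\times .$$

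*Proof.* By [Ki1], these lattices correspond to Breuil–Kisin modules $\mathfrak M=\bigoplus_{j\in\mathbf Z/2f\mathbf Z}\mathfrak M_j$ of height at most one, with descent data from $K'$ to $K$ dual to the type; see also [CEGS1, Lemma 4.2.16]. Each $\mathfrak M_j$ is free over $\mathcal O[[u]]$, where $u^{q^2-1}=v$, and inertia acts on $u$ by $\tilde\eta^{p^j}$. The determinant of Frobenius vanishes at $v=\kappa(\pi)$ to order equal to the sum of the Hodge–Tate weights at $\kappa$.

Define $(\alpha_j,\beta_j)$ for $0\le j\le f$ by $p\alpha_{j+1}=\alpha_j+r_j$ and $p\beta_{j+1}=\beta_j$. In cases (1) and (2) respectively, start from
$$(\alpha_0,\beta_0)=\Big(\frac r{q-1},\,0\Big),\qquad (\alpha_0,\beta_0)=\Big(1+\frac{r+1}{q^2-1},\ \frac{q(r+1)}{q^2-1}\Big).$$
Then $0<\alpha_j-\beta_j<1$ for all $j$. Moreover $(\alpha_f,\beta_f)$ equals $(\alpha_0,\beta_0)$ in case (1), and $(\beta_0,\alpha_0-1)$ in case (2).

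Put $\Delta_j=\operatorname{diag}(v^{\alpha_j},v^{\beta_j})$. The condition on the descent data says that $\mathfrak M_j$ has an eigenbasis $(e_j,e_j')$ for which $(e_j,e_j')\Delta_j$ is fixed by inertia. Let $\Phi_j$ be the matrix of $\varphi:\mathfrak M_{j+1}\to\mathfrak M_j$ in the eigenbases. Its matrix in the invariant bases is
$$(\Delta_j^{-1}\Phi_j\Delta_j)\operatorname{diag}(v^{r_j},1).$$
Since $0<\alpha_j-\beta_j<1$, the matrix $\Phi_j$ is integral and equivariant if and only if $\Delta_j^{-1}\Phi_j\Delta_j\in\mathcal I(\mathcal O)$. The height condition follows from the condition on determinants, by taking adjugates.

Finally, the involution of $K'/K$ fixing $\pi^{1/(q^2-1)}$ identifies $\mathfrak M_0$ with $\mathfrak M_f$. In case (1) we may take $(e_f,e_f')=(e_0,e_0')$. In case (2) the involution exchanges the two characters, and we take $(e_f,e_f')=(e_0',e_0)$. Then
$$(e_0,e_0')\Delta_0=(e_f,e_f')\Delta_f\Pi_v.$$
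Using $(e_f,e_f')\Delta_f$ as the basis of $\mathcal D_0$ gives the factor $\Pi_v$ in $A_0$. ∎

**Lemma 4.2.** *Let $\bar A\in\mathcal I(\mathbf F)$ have determinant of valuation $m$, and let $\pi_1,\dots,\pi_m\in\varpi\mathcal O$ be squares. Then $\bar A$ lifts to an element of $\mathcal I(\mathcal O)$ whose determinant is a unit times $\prod_i(v-\pi_i)$.*

*Proof.* Units of $\mathcal I(\mathbf F)$ lift. By the Iwahori–Bruhat decomposition we may therefore assume that $\bar A$ is $\operatorname{diag}(v^{m_1},v^{m_2})$ or $\Pi_v\operatorname{diag}(v^{m_1},v^{m_2})$, with $m_1,m_2\ge0$. Lift each power of $v$ to a product of factors $v-\pi_i$. In the second case one factor $v-\pi_i$ is left over, and we lift $\Pi_v$ to $\left(\begin{smallmatrix}\sqrt{\pi_i}&1\\ v&\sqrt{\pi_i}\end{smallmatrix}\right)$. ∎

**Proposition 4.3.** *The representation $\bar\rho|_{G_K}$ has a weight one lift of type $\theta$ if and only if it is finite flat over $K'$ and its restriction to $G_{K_\infty}$ is $\rho(\bar A)$, for some tuple satisfying*
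$$\bar A_j\in\mathcal I(\mathbf F),\qquad \operatorname{val}_v\det\bar A_j=e,\qquad x(\bar A_0)=y(\bar A_0)=0.$$
*In that case it also has a potentially Barsotti–Tate lift of type $\tau$ whose matrices lift $\bar A$.*

*Proof.* The equations $x=y=0$ define the subset $\Pi_v\mathcal I(\mathbf F)$ of $\mathcal I(\mathbf F)$. So necessity follows from Lemma 4.1(2).

Conversely, Lemma 4.2 lifts $\bar A$ to a tuple as in Lemma 4.1(2). The reduction of the resulting representation of $G_K$ agrees with $\bar\rho$ on $G_{K_\infty}$. Both representations are flat over $K'$, so the isomorphism is $G_{K'}$-equivariant by [Br1, Theorem 3.4.3]. The groups $G_{K'}$ and $G_{K_\infty}$ generate $G_K$, so we have a lift of $\bar\rho|_{G_K}$.

The last assertion follows in the same way, by lifting every $\bar A_j$ with determinant a unit times $P_j$. For $r=0$ this gives a Breuil–Kisin module without descent data. ∎

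**Corollary 4.4.** *If $r=0$, then $\bar\rho|_{G_K}$ has a weight one lift of type $\theta$ if and only if it has a non-ordinary Barsotti–Tate lift.*

*Proof.* Reduce the Breuil–Kisin module of a Barsotti–Tate lift modulo $(\varpi,v)$. This gives singular linear maps $\phi_j:\mathcal V_{j+1}\to\mathcal V_j$ between planes. The lift is non-ordinary exactly when $\phi_0\cdots\phi_{f-1}$ is nilpotent. This holds for the lift in Proposition 4.3, where every $\phi_j$ is upper triangular and $\phi_0$ is strictly so.

Conversely, suppose the product is nilpotent. It suffices to find lines $\ell_j\subset\mathcal V_j$ with
$$\phi_j\ell_{j+1}\subset\ell_j,\qquad \phi_0\ell_1=0,\qquad \operatorname{im}\phi_0\subset\ell_0,$$
since bases adapted to these lines satisfy the conditions of Proposition 4.3.

Choose $\ell_f=\ell_0$ containing $\operatorname{im}\phi_0$. Put $\ell_j=\phi_j\ell_{j+1}$ for $j=f-1,\dots,1$, as long as this is nonzero. If we reach $\ell_1$, then $\phi_0\ell_1=0$ by nilpotence. Otherwise $\phi_j\ell_{j+1}=0$ for some $j\ge1$. In that case choose $\ell_1\subset\ker\phi_0$, and then choose $\ell_{i+1}\subset\phi_i^{-1}(\ell_i)$ for $1\le i<j$. ∎

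## 5. The deformation ring in codimension two

Suppose that $r>0$, and let $R=R^\tau[[\underline t]]$. Let $\mathcal C^\tau$ be the stack of Breuil–Kisin modules described locally by tuples $A_j\in\mathcal I(\Lambda)$ with $\det A_j\in P_j\Lambda[[v]]^\times$. A comparison of Fitting ideals shows that this is the Kottwitz determinant condition used in [CEGS1].

We need the following results of [CEGS1, CEGS2], which are summarised in [CEGS3, §3]. We state them in our normalisation.

**Theorem 5.1.**

1. *The ring $R$ is versal to the scheme-theoretic image $\mathcal Z^\tau$ of $\mathcal C^\tau$ in the stack of étale $\varphi$-modules. The pullback of $\mathcal C^\tau$ to $R$ is the formal completion of a projective $R$-scheme $X$.*
2. *The scheme $X$ is normal and $\mathcal O$-flat, its special fibre $\overline X=X\otimes_{\mathcal O}\mathbf F$ is reduced, and $X[1/p]=\operatorname{Spec}R[1/p]$.*
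3. *The special fibre of $\mathcal C^\tau$ has $2^f$ irreducible components. Exactly $|\mathcal P|$ of them map generically finitely, and their images are the $\overline{\mathcal Z}(\sigma_J)$.*
4. *A general point of $\overline{\mathcal Z}(\sigma_J)$ is a nonsplit extension of characters, whose quotient character is $\omega^{\lambda_J}$ on inertia.*

The quantities $x_j=x(A_j)$ and $y_j=y(A_j)$ are sections of line bundles on $X$, and $x_jy_j$ is $p$ times a unit. For any $J\subset\mathbf Z/f\mathbf Z$, define $X_J\subset\overline X$ by
$$y_j=0\quad(j\in J),\qquad x_j=0\quad(j\notin J).$$
These subschemes cover $\overline X$. On $X_J$ we write $z_j$ for the remaining section, so that $z_j=x_j$ if $j\in J$ and $z_j=y_j$ otherwise. The zeros of $z_j$ are the points of $X_J\cap X_{J\triangle\{j\}}$.

**Lemma 5.2.** *Each $X_J$ is a union of irreducible components of $\overline X$, and each component lies in exactly one $X_J$. At a point of codimension at most one in $\overline X$, there is at most one $j$ with $x_j=y_j=0$, and each $X_J$ through the point is regular there.*

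*Proof.* By versality and excellence, we may check this on the product over $j$ of the schemes of matrices $A_j$, truncated to high order. In the $j$-th factor, $x_j=0$ and $y_j=0$ are Cartier divisors contained in the special fibre. So they are unions of its components.

That special fibre is given by $ad-vbc=v^eQ$, with $Q$ a unit. There are three cases.

- If $a$ or $d$ is a unit, we can solve for the opposite entry. The fibre is smooth, and only one of $x_j,y_j$ vanishes.
- If $b$ or $c$ is a unit, we can again solve for the opposite entry, subject only to $x_jy_j=0$. The fibre is smooth over the node $x_jy_j=0$.
- Otherwise $A_j=vA'$, with $A'\in\mathcal I$ and $\operatorname{val}_v\det A'=e-2$. By induction on $e$, this locus has codimension $4+(e-2)$ in the space of all matrices. So it has codimension two in the fibre.

Thus $x_j=y_j=0$ has codimension one in the special fibre of the $j$-th factor. The lemma follows on taking the product. ∎

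**Lemma 5.3.** *Suppose $J\notin\mathcal P$. Then there is an index $j$, with exactly one of $j,j+1$ in $J$, having the following property. Every geometric point of $X_J$ lies in the image of a map $\mathbf P^1\to X_J$ which is constant over $\operatorname{Spec}R$, and along which $z_j$ and $z_{j+1}$ pull back to sections of $\mathcal O(1)$ and the other $z_i$ pull back to constants.*

*Proof.* For some $j$, either $r_j=0$, $j\in J$ and $j+1\notin J$, or else $r_j=p-1$, $j\notin J$ and $j+1\in J$. Exchanging the two characters of $\tau$ and twisting replaces $r$ by $q-1-r$, exchanges $x_i$ with $y_i$, and replaces $J$ by $J^c$. So we may assume that we are in the first case.

On $X_J$, the second row of $A_j$ and the first column of $A_{j+1}$ vanish modulo $v$. Change the basis of $\mathcal D_{j+1}$ by a constant matrix $g\in\mathrm{GL}_2$. Since $r_j=0$, this replaces $A_j$ by $A_jg$ and $A_{j+1}$ by $g^{-1}A_{j+1}$, and leaves the other matrices unchanged. The two vanishing conditions persist. We therefore obtain another point of $X_J$, with the same étale $\varphi$-module.

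The new point depends only on the line spanned by the first column of $g$. The new $x_j$ is an entry of a fixed row vector times $g$, and the new $y_{j+1}$ is an entry of $g^{-1}$ times a fixed column vector. Up to the factor $\det g$, both are linear forms in the first column of $g$.

Intrinsically, we have varied a line in the fibre at $v=0$ of the inertial invariants of $\mathfrak M_{j+1}$. This gives a $\mathbf P^1$-bundle over the formal completion of $X_J$, together with an $R$-morphism to that completion which is the identity on a section. By formal GAGA these data algebraise. The degrees of line bundles on the fibres are locally constant, so the conclusion holds at every geometric point. ∎

**Lemma 5.4.** *If $J\in\mathcal P$, every irreducible component of $X_J$ dominates a component of $\operatorname{Spec}R/\varpi$ with label $J$.*

*Proof.* Versal morphisms are flat, so we may work on $\mathcal C^\tau$. By Lemma 5.2 and Theorem 5.1(3), the equations of the $X_J$ define its $2^f$ special components. The construction of Lemma 5.3 contracts those with $J\notin\mathcal P$. So the others map generically finitely, and by Theorem 5.1(4) it suffices to find a quotient character $\omega^{\lambda_J}$ at a general point of the $J$-th component.

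At a general point, all the $z_j$ and the constant terms $b_j(0)$ and $c_j(0)$ are nonzero. Consider vectors
$$m_j=\binom1{vh_j}\quad(j\in J),\qquad m_j=\binom{h_j}1\quad(j\notin J),\qquad h_j\in\overline{\mathbf F}[[v]].$$
Then $A_j\operatorname{diag}(v^{r_j},1)\varphi(m_{j+1})$ is a unit times $v^{n_j}$ times a vector of the form $m_j$, where:

| | $j+1\in J$ | $j+1\notin J$ |
|---|---|---|
| $j\in J$ | $n_j=r_j$, leading coefficient $x_j$ | $n_j=0$, leading coefficient $b_j(0)$ |
| $j\notin J$ | $n_j=r_j+1$, leading coefficient $c_j(0)$ | $n_j=0$, leading coefficient $y_j$ |

The two off-diagonal cases use $r_j\geq1$ and $r_j\le p-2$, which hold because $J\in\mathcal P$. In each case the map $h_{j+1}\mapsto h_j$ is a strict $v$-adic contraction. A fixed point of the composite gives a rank one $\varphi$-submodule. Since $\sum n_jp^j=\lambda_J$, it corresponds to the required quotient character. ∎

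Let $\widetilde R=\Gamma(X,\mathcal O_X)$ be the normalisation of $R$. It is a product of complete normal local domains $\widetilde R_\alpha$, one for each connected component $X_\alpha$ of $X$. Since $R[1/p]$ is regular and $R/\varpi$ is generically reduced, $R$ is regular in codimension one. So $R$ and $\widetilde R$ have the same localisations at height one primes, and the minimal primes of $\widetilde R/\varpi$ have labels.

We call $\widetilde R_\alpha$ *mixed* if it has a label containing $0$ and a label not containing $0$.

**Proposition 5.5.** *The representation $\bar\rho|_{G_K}$ has a weight one lift of type $\theta$ if and only if some $\widetilde R_\alpha$ is mixed.*

*Proof.* By Proposition 4.3, the lift exists if and only if $X$ has a closed point with $x_0=y_0=0$.

Suppose that $\widetilde R_\alpha$ is mixed. The special fibre of $X_\alpha$ is connected, and is covered by the two nonempty closed sets $x_0=0$ and $y_0=0$. So these sets meet.

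Conversely, suppose that $X_\alpha$ contains such a point. Let $\mathcal J$ be the collection of $J$ for which $X_J$ meets $X_\alpha$. It has a member containing $0$ and a member not containing $0$. If $J\in\mathcal J$ is not in $\mathcal P$, then $z_j$ and $z_{j+1}$ have zeros on the lines of Lemma 5.3. So $\mathcal J$ contains both a set strictly larger than $J$ and a set strictly smaller.

Hence the maximal and minimal members of $\mathcal J$ lie in $\mathcal P$. Some maximal member contains $0$, and some minimal member does not. By Lemma 5.4, $\widetilde R_\alpha$ is mixed. ∎

**Proposition 5.6.** *Let $R'$ be the strict henselisation of $\widetilde R$ at a height two prime containing $\varpi$. Then $R'/\varpi$ has at most two minimal primes. If it has two, then one of their labels is strictly contained in the other.*

*Proof.* Let $Y'$ be the special fibre of $X\times_{\widetilde R}R'$. It is connected by Zariski's theorem, and it is one-dimensional by the dimension formula. Each of its components lies in one $X_J$, and we call $J$ its label. By Lemma 5.2, at most two components pass through any point, and their labels differ in a single index.

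There are two kinds of component.

A component of the first kind dominates a component of $\operatorname{Spec}R'/\varpi$. There is one of these for each minimal prime, and it has the same label, by Lemmas 5.3 and 5.4. It is integral and finite over a henselian local ring, so it has only one closed point. It therefore meets at most one other component.

A component $\Gamma$ of the second kind is a proper curve over the separably closed residue field of $R'$. Its label $J$ is not in $\mathcal P$, by Lemma 5.4. Apply Lemma 5.3 at a geometric generic point of $\Gamma$. The resulting map from $\mathbf P^1$ is nonconstant and lands in the closed fibre, so its image is the base change of $\Gamma$.

No $z_i$ vanishes identically on $\Gamma$. Hence $z_j$ and $z_{j+1}$ each have exactly one zero on $\Gamma$, and the other $z_i$ have none. So $\Gamma$ has exactly two neighbours, with labels $J\triangle\{j\}$ and $J\triangle\{j+1\}$. Exactly one of $j,j+1$ lies in $J$, so one of these labels is larger than $J$ and the other is smaller.

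The dual graph of $Y'$ is connected and has a vertex of the first kind. It is therefore either a single vertex, or a path whose two ends are its only vertices of the first kind. The labels are strictly monotone along this path. ∎

## 6. Proof of the main theorem

**Proposition 6.1.** *Suppose that $r>0$ and that the integer $n$ of Proposition 3.5 is positive. Then $N\neq0$ if and only if some $\widetilde R_\alpha$ is mixed.*

*Proof.* A maximal Cohen–Macaulay $R$-module is the intersection of its localisations at height one primes. So it is a reflexive $\widetilde R$-module. This applies to $M_\pm$, and to $M(L_1)$ for every lattice $L_1\subset\sigma(\tau)$.

Let $\mathfrak q$ be a height one prime with label $J$. Lemma 3.2 and Proposition 3.5(3) give
$$(M_+,M_-)_{\mathfrak q}=\begin{cases}(\varpi M_0,\ M_0)_{\mathfrak q}&0\notin J,\\ (M_0,\ \varpi M_0)_{\mathfrak q}&0\in J,\end{cases}\qquad\quad M(L')_{\mathfrak q}=p^{f-|J|}(M_0)_{\mathfrak q}.$$
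If $\widetilde R_\alpha$ is not mixed, then one of $M_\pm$ agrees with $M_0$ at all its height one primes. By reflexivity, $N$ vanishes on $\widetilde R_\alpha$. This proves the "only if" direction.

Now suppose that $\widetilde R_\alpha$ is mixed. It is a complete local domain, so $\operatorname{Spec}\widetilde R_\alpha/\varpi$ is connected in codimension one [SGA2, XIII, Théorème 2.1]. Hence some height two prime of $\widetilde R_\alpha$ lies both on a component whose label contains $0$ and on a component whose label does not. Let $R'$ be the strict henselisation at this prime, and base change all modules to $R'$.

By Proposition 5.6, the ring $R'/\varpi$ has exactly two minimal primes $\mathfrak q,\mathfrak q'$. Their labels satisfy $J\subsetneq J'$ and $0\in J'\setminus J$. Write $M[i,i']$ for the reflexive lattice in $M_0[1/p]$ which equals $\varpi^iM_0$ at $\mathfrak q$ and $\varpi^{i'}M_0$ at $\mathfrak q'$. Thus
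$$M_+=M[1,0],\qquad M_-=M[0,1].$$

Compose $\Pi^{-1}:M(L)\to M(L^s)$ with the intertwining operator, and divide by $p^{f-|J'|}$. This gives a linear automorphism $\gamma$ of $M_0[1/p]$ with
$$\gamma M_0=M(p^{|J'|-f}L')=M[m,0],\qquad m=(|J'|-|J|)\operatorname{val}_\varpi(p)\ge1.$$

For $0\le i\le m$, exactness of $M$ gives
$$\varpi^iM_0+\gamma M_0=M(\varpi^iL+p^{|J'|-f}L').$$
The right side is the patched module of a lattice, so it is reflexive. Comparing at $\mathfrak q$ and $\mathfrak q'$ shows that it is $M[i,0]$.

Put $\gamma'=\varpi^m\gamma^{-1}$, so that $\gamma'M_0=M[0,m]$. The cases $i=1$ and $i=m-1$ give
$$M_+=\varpi M_0+\gamma M_0,\qquad M_-=\varpi\gamma^{-1}M[m-1,0]=\gamma'M_0+\varpi M_0.$$
Therefore $N\otimes R'=M_0/(\varpi,\gamma,\gamma')M_0$.

The algebra $R'[\gamma,\gamma']\subset\operatorname{End}(M_0)$ is commutative and finite over the henselian ring $R'$. So it is a product of local rings. Let $M^\flat$ be the summand of $M_0$ for one of these factors. It is nonzero and torsion-free, so it is nonzero at both $\mathfrak q$ and $\mathfrak q'$.

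The operator $\gamma$ is not surjective on $M^\flat_{\mathfrak q}$, and $\gamma'$ is not surjective on $M^\flat_{\mathfrak q'}$. Hence $\varpi$, $\gamma$ and $\gamma'$ all lie in the maximal ideal of that factor. Nakayama's lemma gives $N\ne0$. ∎

**Theorem 6.2.** *Let $p>2$, and let $B$ and $\bar\rho$ satisfy the hypotheses of Section 2. Let $\mathcal L$ have weight one and type $\theta$. Then $\bar\rho$ is modular of weight $\mathcal L$ if and only if $\bar\rho|_{G_K}$ has a potentially crystalline lift of inertial type $\tilde\theta\oplus\tilde\theta^q$, with Hodge–Tate weights $\{0,0\}$ at $\iota$ and $\{0,1\}$ at every other embedding.*

*Proof.* As in Section 2, we may assume that $\xi=1$ and $r\le q-2$.

Suppose first that $r>0$. If $\bar\rho$ is modular of weight $\mathcal L$, then $N\neq0$ for some pair $(U,W)$, by (3.4). In particular $n>0$. Propositions 6.1 and 5.5 then give the lift. Conversely, if the lift exists, choose a pair with $n>0$. The same two propositions give $N\ne0$, and (3.4) gives modularity.

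Now suppose that $r=0$. Then $V$ is trivial and $V'$ is the Steinberg representation. By (2.2), $\mathcal S(\mathcal L)$ consists of the elements of $\mathcal A^H$ whose trace from $I$ to $H'$ vanishes. This is the kernel of $T_{\mathfrak p}$.

By the Deligne–Serre lemma, $\bar\rho$ is therefore modular of weight $\mathcal L$ if and only if, for some pair $(U,W)$, it lifts to a weight two eigenform on $D^\times$ of level $HU$ whose $T_{\mathfrak p}$-eigenvalue is not a unit. Such a form gives a non-ordinary Barsotti–Tate lift of $\bar\rho|_{G_K}$.

Conversely, suppose that such a local lift exists. After an unramified twist its determinant is $\psi\epsilon$. Ordinarity is constant on components of the Barsotti–Tate lifting ring [Ki3, §2.5]. Apply Theorem 3.1 to the component of the given lift at $\mathfrak p$, and to a component $\mathcal C$ with $n(\mathcal C)>0$ away from $\mathfrak p$. This gives the required eigenform. The theorem now follows from Corollary 4.4. ∎

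We finish with the remaining weights, for which we drop the normalisations of Section 2. Let $\mathcal W(\bar\rho)$ be the usual set of Serre weights of $\bar\rho|_{G_K}$. By [GK, GLS], it consists of the $\sigma$ for which $\operatorname{Hom}_H(\sigma,\mathcal A^U)_{\mathfrak m}\ne0$ for some $U$. Let $V^\circ$ be the dual of the space of sections of $\mathcal L|_C$ that vanish at all $q+1$ nodes.

After conjugating by $\Pi$ we may assume that $r\ge r'$. Since $q-1$ divides $r+r'$, every weight not covered by Theorem 6.2 falls under one of the following cases.

**Proposition 6.3.**

1. *If $r\ge q$ or $r'<0$, then $\bar\rho$ is modular of weight $\mathcal L$ if and only if $V^\circ\oplus V'$ has a constituent in $\mathcal W(\bar\rho)$.*
2. *If $r=r'=0$, then $\bar\rho$ is not modular of weight $\mathcal L$.*
3. *If $r=r'=q-1$, then $\bar\rho$ is modular of weight $\mathcal L$ if and only if $\bar\rho|_{G_K}$ has a potentially semistable lift of type $\tilde\xi\oplus\tilde\xi$, with nonzero monodromy and with weights $\{0,1\}$ at every embedding.*

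*Proof.* The functor $\operatorname{Hom}_H(-,\mathcal A^U)$ is exact on representations with central character $\bar\psi$, because $U$ is small.

In case (1), either $V'=0$ or the map $\operatorname{Ind}_I^H\chi\to V$ is injective. So (2.2) gives an exact sequence
$$0\to\operatorname{Hom}_H(V^\circ,\mathcal A^U)\to H^0(Y_U,\mathcal L)\to\operatorname{Hom}_H(V',\mathcal A^U)\to0,$$
and the assertion follows.

In case (2), the elements of $\mathcal S(\mathcal L)$ are fixed by $\mathrm{SL}_2(K)$. By strong approximation they factor through the reduced norm. Their Galois representations are therefore reducible.

In case (3), twist so that $\xi=1$. Then $\mathcal S(\mathcal L)$ is the kernel of the pair of trace maps $\mathcal A^I\to\mathcal A^H\oplus\mathcal A^{H'}$. At level $U$ this map is surjective after localising at $\mathfrak m$, because the kernel of its dual consists of functions as in case (2). The same map with coefficients in $\mathcal O$ is then also surjective.

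So $H^0(Y_U,\mathcal L)_{\mathfrak m}$ is the reduction of a lattice in the weight two forms which are unramified twists of Steinberg at $\mathfrak p$. By [BD, Théorème 3.2.2], such a form lifts $\bar\rho$ at some level if and only if the stated local lift exists. ∎

**Remark 6.4.** For $K=\mathbf Q_p$, the condition of Theorem 6.2 says that $\bar\rho$ restricts to $\theta\oplus\theta^p$ on inertia. This agrees with the description of weight one sections by supersingular representations in [Ju]. For general $K$, Proposition 4.3 expresses the condition entirely in characteristic $p$.
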